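\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\bd}{\partial}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Comp}{\mathcal{K}}
\newcommand{\LD}{\mathcal{L}^{D+}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tauop}{\tau^{\mathrm{op}}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title{K-homological finiteness from two boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

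\begin{abstract}
Emerson and Nica proved that the boundary crossed product of a regular, torsion-free hyperbolic group has uniformly summable K-homology. We give a short proof, in which two boundary points take the place of a measure and its integral estimates. We also prove directly the part of Poincar\'e duality that the argument uses. The resulting theorem covers every non-elementary hyperbolic group, and the degree of summability is no longer required to exceed $2$.
\end{abstract}

\maketitle

\section*{Introduction}

The K-homology of a C*-algebra is made of Fredholm modules, that is, of operators which commute with a representation up to compact errors. Connes' character formula applies when, on a dense subalgebra, these errors lie in a Schatten ideal. For a closed manifold $M$, elliptic operators provide such a representative for every class, always with the subalgebra $C^\infty(M)$ and with any exponent $p>\dim M$. Emerson and Nica \cite{EN} call the K-homology of a C*-algebra \emph{uniformly summable} when one dense subalgebra and one exponent serve for all classes in this way. Their main theorem supplies noncommutative examples.

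\begin{thma}
If $\G$ is a non-elementary hyperbolic group, then the K-homology of $C(\bd\G)\rtimes\G$ is uniformly summable.
\end{thma}

In \cite{EN} the group is also assumed to be torsion-free and \emph{regular}, meaning that $\bd\G$ has a continuous self-map without fixed points. The proof there has an analytic half and a K-theoretic half. The analytic half dilates the boundary extension to $\ell^2(\G,L^2(\bd\G,\mu))$, for an Ahlfors regular measure $\mu$, and controls commutators by singular integrals against $\mu$. The K-theoretic half is Emerson's Poincar\'e duality \cite{Eme}, which relies on the Baum--Connes conjecture for amenable groupoids and accounts for the two extra hypotheses.

We simplify both halves. The dilation fits on $\ell^2\G\oplus\ell^2\G$, where the only operators to be estimated are diagonal and the estimates are instances of the hyperbolic inequality. The surjectivity of the duality map, which is all that is needed, comes from scaling a Busemann cocycle to zero.

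\smallskip
\noindent\textbf{Other results.} The plan of twisting one basic K-cycle by K-theory classes is that of \cite{EN}. Goffeng and Mesland \cite{GM} use duality in a similar way for Cuntz--Krieger algebras. So does Gerontogiannis \cite{Ger} for Ruelle algebras, and he develops functional calculus for exponents below $1$. In his setting the duality extension of Kaminker, Putnam and Whittaker \cite{KPW} comes with essentially commuting representations, and he points out that Emerson's extension has no evident lift of this kind. Our two-point dilation is a substitute for such a lift. The choice of a boundary point for each group element recalls the choice functions of Pearson and Bellissard \cite{PB}.

In Section~\ref{sec:duality}, the idea of building a dual class from the geodesic flow, and of comparing its product with $\Delta$ to a Wiener--Hopf operator along rays, is Emerson's \cite{Eme}. We use the flow space in the form given by Mineyev \cite{Min}. The scaling homotopy is familiar from the Connes--Thom isomorphism \cite{FS}, and \cite{KPW} is a precedent for proving such a duality without the Baum--Connes conjecture.

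Emerson and Nica go on to derive consequences for $C^*_r\G$ from Theorem A by means of a Gysin sequence. Our cycles are summable over $\C\G$, so that derivation applies to them as well. We do not repeat it.

\section{Outline}

Throughout, $\G$ is a non-elementary hyperbolic group acting geometrically on a proper geodesic hyperbolic space $X$. We put $Z=\bd X$, fix a visual metric $d_\e$ on $Z$, and let $D$ be its Hausdorff dimension. We write
\[
A=C(Z)\rtimes\G,\qquad \A=\Lip(Z,d_\e)\rtimes_{\mathrm{alg}}\G .
\]
Since $\G$ acts on $Z$ by Lipschitz maps, $\A$ is a dense $*$-subalgebra of $A$. The precise form of Theorem A is the following.

\begin{thm}[Uniform summability]\label{main}
Every class in $\K^0(A)$ or $\K^1(A)$ is represented by a Fredholm module which is $D^+$-summable over $\A$. Hence the K-homology of $A$ is uniformly $p$-summable whenever $p$ exceeds the visual dimension of $Z$, the infimum of $D$ over all visual metrics.
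\end{thm}

For regular, torsion-free groups, \cite[Thm.9.1]{EN} gives $D^+$-summability over $\A$ when $D>2$, and $p$-summability for all $p>2$ otherwise. Theorem~\ref{main} contains both statements. It also shows that the threshold $2$, whose origin is left open in \cite{EN}, is not intrinsic. For instance, free groups get every $p>0$, and cocompact lattices in $\mathrm{SO}(n,1)$ get the degree $(n-1)^+$ for all $n\geq2$.

Let $\Delta\in\K^1(A\otimes A)$ be Emerson's fundamental class, defined in Section~\ref{sec:basic}, and let
\[
\Delta\cap\colon\K_*(A)\to\K^{*+1}(A),\qquad \Delta\cap y=(1_A\otimes y)\otimes_{A\otimes A}\Delta .
\]
Theorem~\ref{main} is the conjunction of the next two results.

\begin{thm}[Twisted K-cycles]\label{twisted}
Every class in the image of $\Delta\cap$ has a representative which is $D^+$-summable over $\A$.
\end{thm}

\begin{thm}[Duality]\label{onto}
The map $\Delta\cap$ is surjective.
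\end{thm}

Theorem~\ref{twisted} is proved in Sections~\ref{sec:basic} and~\ref{sec:twisted}. For regular, torsion-free groups Theorem~\ref{onto} is contained in \cite{Eme}, from where \cite{EN} quotes it. So these two short sections already replace the whole proof in \cite{EN}. Section~\ref{sec:duality} proves Theorem~\ref{onto} in general, without using Emerson's duality theorem.

\section{Preliminaries}

\subsection{K-homology}
Let $\LD$ be the ideal of compact operators whose singular values satisfy $s_n=O(n^{-1/D})$. It lies in $\mathcal{L}^p$ for all $p>D$. A dot denotes the image of an operator in the Calkin algebra $\mathcal{Q}(H)$.

An odd Fredholm module $(\pi,P)$ consists of a representation $\pi$ of $A$ and an operator $P$ such that $\dot P$ is a projection commuting with $\dot\pi(A)$. An even Fredholm module $(\pi,U)$ is defined likewise, with $\dot U$ unitary. The class of the module depends only on $\pi$ and on $\dot P$ or $\dot U$. The module is \emph{$D^+$-summable over $\A$} if these relations hold modulo $\LD$, with $\A$ in place of $A$. The classes having such a representative form a subgroup, since inverses are given by $(\pi,1-P)$ and $(\pi,U^*)$.

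We use the formal properties of the Kasparov product, and the identification of $\KK^1$ with classes of extensions for separable nuclear algebras \cite{Bla}. We also use the standard formulas for slant products.

\begin{fact}\label{slant}
Let $A$ be unital, separable and nuclear, let $\pi$ be a representation of $A$ on $H$, and let $\theta\colon A\to\mathcal{Q}(H)$ be a $*$-homomorphism whose image commutes with $\dot\pi(A)$. Let $\Delta$ be the class of the extension $a\otimes b\mapsto\dot\pi(a)\theta(b)$. If $e\in M_n(A)$ is a projection and $u\in M_n(A)$ is a unitary, then
\[
\Delta\cap[e]=[\pi^{\oplus n},\theta(e)],\qquad \Delta\cap[u]=\pm[\pi^{\oplus n},1+\theta(u-1)].
\]
\end{fact}

The first formula is functoriality. The second is the Bott isomorphism written on cycles \cite[Lem.7]{Eme}.

\subsection{Boundaries}
Fix $o\in X$, and let $\gp{\cdot}{\cdot}$ be the Gromov product at $o$, extended to $X\cup Z$ \cite{GdH}. That $d_\e$ is visual means that $d_\e\asymp e^{-\e\gp{\cdot}{\cdot}}$. Inside a Gromov product we write $g$ for $go$, and we put $|g|=\mathrm{dist}(o,go)$. Thus $0\leq\gp{g}{\xi}\leq|g|$. With $\gtrsim$ and $\approx$ denoting relations up to an additive constant, we have
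\begin{equation}\label{hyp}
\gp{x}{y}\gtrsim\min\{\gp{x}{w},\gp{w}{y}\},\qquad \gp{g}{g\xi}+\gp{g^{-1}}{\xi}\approx|g|
\end{equation}
for $x,y,w\in X\cup Z$, $g\in\G$ and $\xi\in Z$. The second relation is the limit of an identity which is exact for $\xi\in X$.

\begin{fact}[Coornaert {\cite[\S7]{Coo}}]\label{count}
The number of $g\in\G$ with $|g|\leq R$ is $O(e^{\e DR})$.
\end{fact}

Coornaert's dimension formula extends from small visual parameters to all of them, because any two visual metrics are comparable to powers of each other. By Fact~\ref{count}, a diagonal operator on $\ell^2\G$ with entries $O(e^{-\e|g|})$ has $O(t^{-D})$ entries of modulus above $t$. It therefore lies in $\LD$.

\begin{fact}[\cite{Ada,Ana}]
The action of $\G$ on $Z$ is amenable. Hence $A$ is nuclear, and it is both the full and the reduced crossed product.
\end{fact}

Let $\Gb=\G\cup Z$. Let $\T$ be the C*-algebra on $\ell^2\G$ generated by $C(\Gb)$ and the left translations $\lambda_h$. As $\G$ is dense in $\Gb$, this is a faithful copy of $C(\Gb)\rtimes_r\G$, and by amenability $\T/\Comp\cong A$. We call the image in $A$ of an element of $\T$ its \emph{symbol}. Let $\tau\colon A\to\mathcal{Q}(\ell^2\G)$ be the resulting embedding, the \emph{boundary extension}. Put $J\delta_g=\delta_{g^{-1}}$, $\rho_h=J\lambda_hJ$ and $\tauop=\dot J\tau\dot J$.

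\section{The basic K-cycle}\label{sec:basic}

Fix two distinct points $\xi_1,\xi_2\in Z$. By the first relation in \eqref{hyp}, the smaller of $\gp{g^{-1}}{\xi_1}$ and $\gp{g^{-1}}{\xi_2}$ is bounded independently of $g$. By the second, we can therefore choose $z_g\in\{g\xi_1,g\xi_2\}$ with
\[
\gp{g}{z_g}\gtrsim|g|.
\]
In particular $z_g\to\xi$ whenever $g\to\xi\in Z$.

\begin{lem}\label{est}
Fix $h\in\G$ and $r>0$. The following hold uniformly in $g\in\G$ and $\xi\in Z$.
\begin{enumerate}
\item[(i)] $d_\e(z_{gh},z_g)=O(e^{-\e|g|})$.
\item[(ii)] $d_\e(g\xi,z_g)=O(e^{-\e|g|})$, provided that $d_\e(z_{g^{-1}},\xi)\geq r$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gp{g}{\eta}\gtrsim|g|$, then $\gp{\eta}{z_g}\gtrsim|g|$ by \eqref{hyp}, that is, $d_\e(\eta,z_g)=O(e^{-\e|g|})$. We check this hypothesis for $\eta=z_{gh}$ and for $\eta=g\xi$. In (i) we have $\gp{g}{z_{gh}}\geq\gp{gh}{z_{gh}}-|h|\gtrsim|g|-2|h|$. In (ii) the product $\gp{z_{g^{-1}}}{\xi}$ is bounded, and
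\[
\gp{z_{g^{-1}}}{\xi}\gtrsim\min\{|g|,\gp{g^{-1}}{\xi}\}=\gp{g^{-1}}{\xi}.
\]
So $\gp{g^{-1}}{\xi}$ is bounded, and $\gp{g}{g\xi}\gtrsim|g|$ by \eqref{hyp}.
\end{proof}

For $\phi\in C(Z)$ define diagonal operators on $\ell^2\G$ by
\[
L(\phi)\delta_g=\phi(z_g)\delta_g,\qquad R(\phi)=JL(\phi)J,
\]
and put $L(h)=\lambda_h$ for $h\in\G$. Then $L(\phi)$ lies in $\T$ and has symbol $\phi$. Let $\mathcal{R}$ be the $*$-algebra generated by the $\rho_h$ and the $R(\psi)$ with $\psi$ Lipschitz. Its image in the Calkin algebra is dense in $\tauop(A)$.

Let $\pi=\pi_1\oplus\pi_2$ be the representation of $A$ on $H=\ell^2\G\oplus\ell^2\G$ given by
\[
\pi_i(\phi)\delta_g=\phi(g\xi_i)\delta_g,\qquad \pi_i(h)=\lambda_h .
\]
By Lemma~\ref{est}(ii), $\pi_i(\phi)$ is close to $L(\phi)$ except at those $g$ for which $g^{-1}$ is near $\xi_i$. The exceptional regions for $i=1,2$ are disjoint, so we can patch. Choose real Lipschitz functions $\psi_1,\psi_2$ on $Z$ such that $\psi_1^2+\psi_2^2=1$ and $\psi_i$ vanishes near $\xi_i$. Define an isometry
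\[
V=\begin{pmatrix}R(\psi_1)\\ R(\psi_2)\end{pmatrix}\colon\ell^2\G\to H .
\]

\begin{prop}\label{basic}
Write $\equiv$ for equality modulo $\LD$. If $T\in\mathcal{R}$, and $a$ is a Lipschitz function or a group element, then
\[
[L(a),T]\equiv0,\qquad \pi(a)V\equiv VL(a).
\]
Consequently $[\pi(a),VTV^*]\equiv0$ for all $a\in\A$ and $T\in\mathcal{R}$.
\end{prop}

\begin{proof}
Let $\phi,\psi$ be Lipschitz. Diagonal operators commute with each other, and left translations commute with right translations. The operator $\rho_hL(\phi)\rho_h^{-1}-L(\phi)$ is diagonal with entries $\phi(z_{gh})-\phi(z_g)$, so $[L(\phi),\rho_h]\equiv0$ by Lemma~\ref{est}(i). Conjugation by $J$ gives $[\lambda_h,R(\psi)]\equiv0$. This proves the first relation, and also the second for $a=h$.

For $a=\phi$, the $i$-th component of $\pi(\phi)V-VL(\phi)$ is diagonal with entries
\[
\psi_i(z_{g^{-1}})\big(\phi(g\xi_i)-\phi(z_g)\big).
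\]
These are $O(e^{-\e|g|})$ by Lemma~\ref{est}(ii), which proves the second relation. Applying it to $a^*$ and taking adjoints gives $L(a)V^*\equiv V^*\pi(a)$. Hence
\[
\pi(a)VTV^*\equiv VL(a)TV^*\equiv VTL(a)V^*\equiv VTV^*\pi(a)
\]
for generators $a$ of $\A$, and so for all $a\in\A$.
\end{proof}

Taking $T=1$, we see that the \emph{basic K-cycle} $(\pi,VV^*)$ is $D^+$-summable and represents the boundary extension. The proposition also shows that $\tau(A)$ and $\tauop(A)$ commute. The \emph{fundamental class} $\Delta\in\K^1(A\otimes A)$ is the class of the extension $a\otimes b\mapsto\tau(a)\tauop(b)$.

\section{Summability of the twisted K-cycles}\label{sec:twisted}

\begin{lem}\label{perturb}
Let $\pi$ be any representation of $A$. Let $\mathcal{D}$ be the $*$-algebra of operators which commute with $\pi(\A)$ modulo $\LD$, and let $\mathcal{C}$ be the closure of its image in the Calkin algebra. Then every unitary $w\in\mathcal{C}$ is homotopic, through unitaries of $\mathcal{C}$, to $\dot U$ for some $U\in\mathcal{D}$ which is unitary modulo finite rank operators. If $w$ is self-adjoint, then $U$ and the homotopy can be taken self-adjoint.
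\end{lem}

\begin{proof}
Choose $S\in\mathcal{D}$ with $\|\dot S-w\|<1/5$, self-adjoint if $w$ is. The segment from $w$ to $\dot S$ consists of invertible elements, and their polar parts join $w$ to $\dot S|\dot S|^{-1}$.

Since $\|\dot S^*\dot S-1\|<1/2$, the spectrum of $S^*S-1$ outside $[-\frac12,\frac12]$ consists of finitely many eigenvalues of finite multiplicity. Replace them by $0$, and call the resulting operator $M$. Then $M\in\mathcal{D}$ and $\|M\|\leq1/2$. The operator $U=S(1+M)^{-1/2}$ lifts $\dot S|\dot S|^{-1}$, and it is self-adjoint if $S$ is. As $U$ is Fredholm and $U^*U-1$ has finite rank, $UU^*-1$ has finite rank too.

It remains to see that $(1+M)^{-1/2}\in\mathcal{D}$. For $a\in\A$ put $B=[M,\pi(a)]\in\LD$. The binomial series gives
\[
[(1+M)^{-1/2},\pi(a)]=\sum_{i,j\geq0}\tbinom{-1/2}{i+j+1}\,M^iBM^j ,
\]
with coefficients of modulus at most $1$. The numbers $t_{ij}=\frac14(i+1)^{-2}(j+1)^{-2}$ have sum less than $1$. In the $(i,j)$ term, replace $B$ by its best approximation of rank at most $nt_{ij}$. This approximates the sum by an operator of rank at most $n$, with error
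\[
O\Big(\sum_{i,j}2^{-i-j}(nt_{ij})^{-1/D}\Big)=O(n^{-1/D}).
\]
So the commutator lies in $\LD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Put $\theta(b)=\dot V\tauop(b)\dot V^*$. By Proposition~\ref{basic}, $\theta(A)$ commutes with $\dot\pi(A)$, and $\dot\pi(a)\theta(b)=\dot V\tau(a)\tauop(b)\dot V^*$. This extension has class $\Delta$, because $V$ is an isometry. So Fact~\ref{slant} applies.

The same proposition shows that $\theta(M_n(A))\subseteq\mathcal{C}$, where $\mathcal{C}$ is formed for $\pi^{\oplus n}$. Given a projection $e\in M_n(A)$, apply Lemma~\ref{perturb} to $w=2\theta(e)-1$. Given a unitary $u\in M_n(A)$, apply it to $w=1+\theta(u-1)$. Since $\mathcal{C}$ commutes with $\dot\pi^{\oplus n}(A)$, the homotopy in the lemma lifts to an operator homotopy of Fredholm modules. Thus $\Delta\cap[e]$ is represented by $(\pi^{\oplus n},\frac12(1+U))$ in the first case, and $\pm\Delta\cap[u]$ by $(\pi^{\oplus n},U)$ in the second. Both modules are $D^+$-summable over $\A$, and such classes generate the image of $\Delta\cap$.
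\end{proof}

\section{Poincar\'e duality}\label{sec:duality}

Theorem~\ref{onto} involves only the topology of $\Gb$, so we are free to choose a convenient metric.

\begin{fact}[{\cite[Thms.4.2 and 6.1]{NS}}; see also \cite{Min}]
There is a left-invariant, roughly geodesic, hyperbolic metric on $\G$, quasi-isometric to a word metric, whose Gromov product extends to a continuous function $\Gb\times\Gb\to[0,\infty]$.
\end{fact}

From now on $|g|$ and $\gp{\cdot}{\cdot}$ refer to this metric, with basepoint $1$.

\subsection{A cut-off function}
For $g\in\G$ and $x\in\Gb$ put $\beta(g,x)=2\gp{g}{x}-|g|$. This is continuous in $x$, and it equals $|x|-|g^{-1}x|$ for $x\in\G$. The identities
\begin{align}
\beta(gh,x)&=\beta(g,x)+\beta(h,g^{-1}x),\notag\\
\gp{g^{-1}x}{g^{-1}y}&=\gp{x}{y}-\tfrac12\beta(g,x)-\tfrac12\beta(g,y)\label{conf}
\end{align}
are immediate for $x,y\in\G$, and extend to $\Gb$ by continuity. By the first one, $\G$ acts on $Z\times\R$ by
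\[
g^{-1}(\xi,t)=(g^{-1}\xi,\,t-\beta(g,\xi)),
\]
and hence diagonally on $\Gb\times Z\times\R$. The invariant open set $Y=\{(x,\xi,t):x\neq\xi\}$ is exhausted by the interiors of the compact sets
\[
Y_r=\{(x,\xi,t):\gp{x}{\xi}\leq r,\ |t|\leq r\}.
\]

\begin{lem}\label{proper}
\begin{enumerate}
\item[(i)] For each $r$, only finitely many $g$ satisfy $g^{-1}Y_r\cap Y_r\neq\emptyset$.
\item[(ii)] If $g^{-1}(1,\xi,t)\in Y_r$, then $\gp{g}{\xi}\geq|g|-r$ and $t\geq-3r$.
\item[(iii)] For some $r_0$, every point $(1,\xi,t)$ with $t\geq0$ has a translate in $Y_{r_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $(x,\xi,t)$ and $g^{-1}(x,\xi,t)$ lie in $Y_r$. Then $|\beta(g,\xi)|\leq2r$, and so $|\beta(g,x)|\leq4r$ by \eqref{conf}. Both $\gp{g}{x}$ and $\gp{g}{\xi}$ are therefore at least $|g|/2-2r$. Hence $r\geq\gp{x}{\xi}\gtrsim|g|/2-2r$, which bounds $|g|$.

(ii) By \eqref{conf}, $\gp{g^{-1}}{g^{-1}\xi}=\frac12(|g|-\beta(g,\xi))=|g|-\gp{g}{\xi}$. If this is at most $r$ and $|t-\beta(g,\xi)|\leq r$, then $t\geq|g|-3r$.

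(iii) Let $g$ be the point at time $t$ on a rough geodesic ray from $1$ to $\xi$. Then $|g|\approx t\approx\beta(g,\xi)$ uniformly, and the formula in (ii) applies.
\end{proof}

Put $r=r_0+1$. Choose a continuous function $c'\geq0$ which equals $1$ on $Y_{r_0}$ and vanishes outside $Y_r$. By (i), the invariant function $N=\sum_g(g.c')^2$ is a locally finite sum on $Y$. Let $c=c'/\sqrt{\max\{N,1\}}$, extended by zero outside $Y$. Then
\[
\chi(\xi,t):=\sum_{g\in\G}c\big(g^{-1}(1,\xi,t)\big)^2=\min\{N(1,\xi,t),1\}
\]
is continuous. It equals $1$ for $t\geq0$, by (iii), and it vanishes for $t<-3r$, by (ii). We write $c_x=c(x,\cdot,\cdot)$, so that $x\mapsto c_x$ is a norm-continuous map $\Gb\to C_0(Z\times\R)$.

\subsection{A Wiener--Hopf extension}
Consider the Hilbert $A$-module $E=L^2(\R)\otimes A$. In the rest of the paper, $\sim$ denotes equality modulo compact operators between Hilbert $A$-modules. Bounded continuous functions on $Z\times\R$ act on $E$ by multiplication, and $C^*\R$ acts by convolution. If $f\in C_0(Z\times\R)$ and $k\in C^*\R$, then $fk\in C(Z,\Comp(L^2\R))$, so $fk\sim0$.

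For $g\in\G$ let $\sigma_g$ be the unitary $1\otimes g$ followed by translation by $\beta(g,\xi)$ in the variable $t$. The translation is a strongly continuous function of $\xi\in Z$, so it acts on $E$. The cocycle identity gives $\sigma_g\sigma_h=\sigma_{gh}$, and we have $\sigma_gf\sigma_g^*=g.f$ for functions $f$ on $Z\times\R$. Together with the action of $C(Z)$, this defines a representation $\sigma$ of $A$ on $E$ which commutes with $C^*\R$. We get a representation $\alpha$ of $A\otimes C^*\R$, with $\alpha(a\otimes k)=\sigma(a)k$.

Let $\chi_0\colon\R\to[0,1]$ be continuous, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. It commutes with convolutions modulo compact operators. The Wiener--Hopf extension $k\mapsto\chi_0k$ defines a class $\mathbf{w}\in\KK^1(C^*\R,\C)$, which is invertible by Bott periodicity.

\begin{lem}\label{WH}
Let $G\colon E\to E'$ be an adjointable operator into a countably generated Hilbert $A$-module, with $G^*G=\chi$. Then $v\mapsto G\alpha(v)G^*$ is a $*$-homomorphism modulo compact operators, and its class in $\KK^1(A\otimes C^*\R,A)$ is $1_A\otimes\mathbf{w}$.
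\end{lem}

\begin{proof}
The functions $\chi-\chi_0$, $g.\chi-\chi$ and $\chi(1-\chi)$ have compact support. Hence $[\chi,\alpha(v)]\sim0$. Also $G(1-\chi)\alpha(v)\sim0$, since $\alpha(v)^*\chi(1-\chi)^2\alpha(v)\sim0$. It follows that
\[
G\alpha(v)G^*\,G\alpha(v')G^*\sim G\chi\alpha(vv')G^*\sim G\alpha(vv')G^*.
\]
The operators $(\cos s\cdot G,\ \sin s\cdot\chi^{1/2})\colon E\to E'\oplus E$, for $0\leq s\leq\pi/2$, satisfy the same hypothesis as $G$. They give a homotopy from our extension to $v\mapsto\chi^{1/2}\alpha(v)\chi^{1/2}\sim\chi_0\alpha(v)$.

Now replace $\beta$ by the cocycle $s\beta$, for $0\leq s\leq1$. This defines a representation of $A\otimes C^*\R$ on $C([0,1],E)$. It commutes with $\chi_0$ modulo compact operators, because $\chi_0(t)-\chi_0(t-s\beta(g,\xi))$ has compact support in $(s,\xi,t)$. So we obtain a second homotopy of extensions. At $s=0$ it gives $a\otimes k\mapsto\chi_0k\otimes a$, whose class is $1_A\otimes\mathbf{w}$.
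\end{proof}

\subsection{The dual class}
Define
\[
W\colon E\to\ell^2\G\otimes E,\qquad W\zeta=\sum_{g\in\G}\delta_g\otimes c_{g^{-1}}\sigma_g^*\zeta .
\]
The series $\sum_g(g.c_{g^{-1}})^2$ is locally finite with sum $\chi$, so it converges strictly. Thus $W$ is adjointable and $W^*W=\chi$.

\begin{lem}\label{W}
Let $k\in C^*\R$.
\begin{enumerate}
\item[(i)] If $T\in\T$ has symbol $a$, then $(T\otimes1)Wk\sim W\sigma(a)k$.
\item[(ii)] $WkW^*\in J\T J\otimes\Comp(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Call a family $m=(m_g)_{g\in\G}$ in $C_0(Z\times\R)$ \emph{small} if $\|m_g\|\to0$ and if, for some $n$, at most $n$ of the functions $g.m_g$ are non-zero at any one point. For such a family, the series $W_m=\sum_g\delta_g\otimes m_g\sigma_g^*$ converges in norm. Indeed, its sum over a finite set $F$ has squared norm
\[
\Big\|\sum_{g\in F}|g.m_g|^2\Big\|\leq n\max_{g\in F}\|m_g\|^2 .
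\]
Each $m_g\sigma_g^*k=m_gk\sigma_g^*$ is compact, so $W_mk\sim0$.

For $f\in C(\Gb)$ and $h\in\G$, a coordinatewise comparison gives
\begin{align*}
(f\otimes1)W-W\sigma(f|_Z)&=W_m, & m_g&=c_{g^{-1}}\cdot\big(f(g)-g^{-1}.f|_Z\big),\\
(\lambda_h\otimes1)W-W\sigma_h&=W_{m'}\sigma_h, & m'_g&=c_{g^{-1}h}-c_{g^{-1}} .
\end{align*}
We claim that both families are small. If $g.m_g$ or $g.m'_g$ is non-zero at $(\xi,t)$, then $g^{-1}$ moves $(1,\xi,t)$ or $(h,\xi,t)$ into $Y_r$. By Lemma~\ref{proper}(i), this happens for a uniformly bounded number of $g$. Next,
\[
(g.m_g)(\xi,t)=c\big(g^{-1}(1,\xi,t)\big)\big(f(g)-f(\xi)\big),
\]
and $\gp{g}{\xi}\geq|g|-r$ wherever this is non-zero. So $\|m_g\|\to0$ by the uniform continuity of $f$. Finally $\|m'_g\|\to0$, because $x\mapsto c_x$ is continuous and $g^{-1}h$ converges to a boundary point whenever $g^{-1}$ converges to that point.

As $k$ commutes with $\sigma(A)$, we obtain (i) for $T=f\lambda_h$. These operators span a dense subspace of $\T$.

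(ii) We may assume that $k$ is convolution by a continuous function supported in $[-l,l]$. The $(g,gh)$ matrix entry of $WkW^*$ is $b_h(g^{-1})$, where
\[
b_h(x)=c_x\,k\,\sigma_h\,c_{h^{-1}x}=c_x\,k\,(h.c_{h^{-1}x})\,\sigma_h .
\]
Each $b_h$ belongs to $C(\Gb,\Comp(E))$. If $b_h(x)\neq0$, then there are $\xi,t,t'$ with $|t-t'|\leq l$ such that $(x,\xi,t)$ and $h^{-1}(x,\xi,t')$ lie in $Y_r$. Then $h^{-1}Y_{r+l}$ meets $Y_{r+l}$. So only finitely many $b_h$ are non-zero, and
\[
(J\otimes1)WkW^*(J\otimes1)=\sum_hb_h\,(\lambda_h\otimes1)\in\T\otimes\Comp(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onto}]
By Lemmas~\ref{WH} and~\ref{W}(ii), the map $k\mapsto WkW^*$ induces a $*$-homomorphism
\[
\omega\colon C^*\R\to\big(J\T J\otimes\Comp(E)\big)\big/\big(\Comp(\ell^2\G)\otimes\Comp(E)\big)\cong A\otimes\Comp(E).
\]
The isomorphism is given by $\tauop$, and uses the nuclearity of $\Comp(E)=\Comp(L^2\R)\otimes A$. Thus $[\omega]\in\KK(C^*\R,A\otimes A)$.

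The product $(1_A\otimes[\omega])\otimes_{A\otimes A\otimes A}(\Delta\otimes1_A)$ is obtained by tensoring the extension $\Delta$ with $\Comp(E)$ and pulling back along $\mathrm{id}_A\otimes\omega$. Its Busby invariant is therefore
\[
a\otimes k\longmapsto(T\otimes1)WkW^*\sim W\alpha(a\otimes k)W^*,
\]
where $T\in\T$ has symbol $a$ and we have used Lemma~\ref{W}(i). By Lemma~\ref{WH}, the product equals $1_A\otimes\mathbf{w}$. Hence the class $\widehat\Delta=\mathbf{w}^{-1}\otimes_{C^*\R}[\omega]\in\K_1(A\otimes A)$ satisfies
\[
(1_A\otimes\widehat\Delta)\otimes_{A\otimes A\otimes A}(\Delta\otimes1_A)=\pm1_A .
\]
Given $x\in\K^*(A)$, put $y=\widehat\Delta\otimes_{A\otimes A}(1_A\otimes x)\in\K_{*+1}(A)$. By associativity of the Kasparov product and graded commutativity of the exterior product,
\[
\Delta\cap y=\pm(1_A\otimes\widehat\Delta)\otimes_{A\otimes A\otimes A}(\Delta\otimes1_A)\otimes_Ax=\pm x .
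\]
So $\Delta\cap$ is surjective. This completes the proof of Theorem~\ref{main}, and with it that of Theorem A.
\end{proof}

\end{document}
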